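# Holomorphic torsion forms: degenerate curvature and asymptotics to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bismut–Vasserot and Puchol computed the leading asymptotics of the holomorphic torsion and torsion forms for powers of a strictly positive line bundle and for their direct images. We prove that their formula holds, with a power-saving error, for semipositive metrics on ample bundles, whatever the degeneracy locus of the curvature. For nondegenerate curvature of any signature we prove a complete asymptotic expansion. Both results hold at the level of forms, for direct images, and for Hermitian fibrations that need not be Kähler.

## 1. Introduction

### 1.1 Setting

We use the setting of Puchol [P]. Let $\pi_1:N\to M$ and $\pi_2:M\to B$ be proper holomorphic submersions of connected complex manifolds, with connected fibres $Y$ and $X$. Let $Z$ be the fibre of $\pi_3=\pi_2\pi_1$. Put $n=\dim X$ and $d=\dim Z$. Let $\omega$ be a real $(1,1)$-form on $M$ inducing Hermitian metrics on the fibres $X$.

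Let $L$ be a Hermitian holomorphic line bundle on $N$, and $\eta$ a Hermitian holomorphic vector bundle on $N$. We always assume that $\Theta=\frac{i}{2\pi}R^L$ is positive along $Y$. Equip
$$F_p=\pi_{1*}(\eta\otimes L^p)$$
with the $L^2$ metric for $dv_Y=\Theta^{d-n}/(d-n)!$. Let $\mathscr T_p$ be the analytic torsion form of $(\pi_2,\omega,F_p)$, and $\mathscr T_p^{(2k)}$ its component of degree $2k$. All statements are made over relatively compact subsets of $B$ and for large $p$.

When $Y$ is a point, $F_p=\eta\otimes L^p$. We call this the *line bundle case*. An additional twisting bundle on $M$, as in [P], can be absorbed into $\eta$.

For $z\in N$, restrict $R^L$ to the $R^L$-orthogonal complement of $TY$. This gives a $(1,1)$-form $R$ on $T_{\pi_1(z)}M$. Define $\dot R$ by $R(U,\bar V)=\langle\dot RU,V\rangle$ for $U,V\in T^{1,0}X$, and let $a_1,\dots,a_n$ be its eigenvalues.

### 1.2 Known results

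Suppose that $\Theta$ is strictly positive along $Z$, that is, $\dot R>0$. The main theorems of [P] state that, in the $C^\infty$ topology,
$$\mathscr T_p^{(2k)}=\frac{\operatorname{rk}\eta}{2}\,p^{d+k}\int_Z\log\det\Big(\frac{p\dot R}{2\pi}\Big)\frac{\Theta^{d+k}}{(d+k)!}+o(p^{d+k}).\tag{1}$$
For $B$ a point, (1) is due to Bismut–Vasserot for line bundles [BV1] and for symmetric powers [BV2].

In the strictly positive line bundle case, complete expansions were proved by Finski [F] for $k=0$ and by Teßmer [T1] for all $k$. Köhler [K] computed them explicitly on symmetric spaces and for fibrations by rational curves. Finski [F, §1] proposed extending the complete expansion to the setting of [P]. The equivariant, orbifold and sequence versions [T2, O, S] also assume strict positivity.

Less is known for degenerate curvature, even when $B$ and $Y$ are points.

- Moriwaki [Mo] proved estimates of order $p^n\log p$ under rank conditions on a semipositive curvature form.
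- Berman–Boucksom [BB] computed $\lim p^{-n-1}\mathscr T_p$ for any smooth metric on an ample bundle. For semipositive metrics this gives $\mathscr T_p=o(p^{n+1})$.
- Marinescu–Savale [MS] proved (1) on Riemann surfaces, for semipositive curvature vanishing to finite order.

### 1.3 New results

**Theorem 1.** *Assume that*

1. *$L$ is ample on every fibre $Z$;*
2. *locally over $B$, there is a $(1,1)$-form $\omega_B$ on $B$ with $\Theta+\pi_3^*\omega_B\ge0$.*

*Then on each compact subset of $B$ there is $\delta>0$ such that, uniformly,*
$$\mathscr T_p^{(2k)}=\frac{\operatorname{rk}\eta}{2}\,p^{d+k}\int_Z\log\det\Big(\frac{p\dot R}{2\pi}\Big)\frac{\Theta^{d+k}}{(d+k)!}+O(p^{d+k-\delta}).$$
*The fibre density being integrated extends continuously by zero to $\{\det\dot R=0\}$.*

*If $B$ and $Y$ are points, $X$ is projective and $\eta=K_X$, then "ample" can be replaced by "big".*

Puchol's hypothesis implies both assumptions. For $B$ a point, Theorem 1 gives the Bismut–Vasserot formula for **every smooth semipositive metric on an ample line bundle, in every dimension**. The curvature may vanish on an open set. Taking $N=\mathbb P(V^*)$ gives their formula for $\operatorname{Sym}^pV$, for any Griffiths semipositive metric on an ample vector bundle $V$.

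**Theorem 2.** *Assume that $\dot R$ is invertible everywhere, of any signature. There are smooth real $(k,k)$-forms $\alpha_{k,j},\beta_{k,j}$ on $B$ such that, for every $J$,*
$$\mathscr T_p^{(2k)}=\sum_{j=0}^{J-1}p^{d+k-j}(\alpha_{k,j}\log p+\beta_{k,j})+O(p^{d+k-J}\log p)$$
*in every $C^\ell$ norm on compact subsets. The leading term is given by*
$$\alpha_{k,0}\log p+\beta_{k,0}=\frac{\operatorname{rk}\eta}{2}\int_Z\ \sum_{j=1}^n\operatorname{sgn}(a_j)\log\frac{p|a_j|}{2\pi}\ \frac{\Theta^{d+k}}{(d+k)!}.\tag{2}$$

For $\dot R>0$, this extends both main theorems of [P] to all orders. To my knowledge it is new for general direct images, and for indefinite curvature it is new already for line bundles. I do not optimize $\delta$, and the higher coefficients are given by a recursion rather than in closed form.

The following examples show the role of the hypotheses in Theorem 1.

- *Semipositivity is needed.* On a curve, the limit computed in [BB] is nonzero unless the metric is semipositive.
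- *Ampleness cannot simply be dropped.* For a flat bundle on an elliptic curve, the Ray–Singer formula [RS] shows that $|\mathscr T_p|$ grows like $|\log\operatorname{dist}(L^p,\mathcal O)|$ as $L^p$ approaches $\mathcal O$. For suitable holonomy this exceeds $p$ along a subsequence.
- *Smooth convergence fails in general.* On a fixed curve, take the metrics $h_0^{1-|b|^2}h_1^{|b|^2}$, with $h_1$ positive and $h_0$ semipositive and flat on an open set. The main term for $k=0$ is not $C^2$ at $b=0$.

### 1.4 Method

We use the heat kernel rescaling of [BV1, MM] and operators with Toeplitz coefficients as in [BMZ, P]. See [Q] for complete expansions of real torsion forms. There are two new ingredients.

The first is a heat trace expansion valid for *all* times $u\ge0$, with remainders growing only polynomially in $u$ (Proposition 4). It needs no spectral gap. The second is a relative bound for the horizontal part of the superconnection (Lemma 8). It controls large times when the usual spectral gap of order $p$ is absent.

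Below, $A,C,c$ denote positive constants independent of $p$ and $u$, and locally uniform on $B$. They may change from line to line.

## 2. Background

### 2.1 Torsion forms

Let $w_j$ be an orthonormal frame of $T^{1,0}X$. Put $\varepsilon_j=\bar w^j\wedge$, $\iota_j=\varepsilon_j^*$ and $\mathsf N=\sum\varepsilon_j\iota_j$. Let $e_\alpha$ be a real frame of $TB$, lifted horizontally using $\omega$. The dual forms $e^\alpha$ anticommute with $\varepsilon_j$ and $\iota_j$. Set
$$\mathcal E=\Lambda T^*B\,\hat\otimes\,\Lambda^{0,\bullet}T^*X,\qquad \mathcal A=\Lambda T^*B\,\hat\otimes\operatorname{End}\Lambda^{0,\bullet}T^*X.$$
A superscript $(i)$ denotes the component of degree $i$ in $\Lambda T^*B$. For a $(1,1)$-form $S$, put (summing repeated indices)
$$\mathsf c(S)=S(w_j,\bar w_l)\varepsilon_l\iota_j-\tfrac12S(w_j,\bar w_j)+e^\alpha\big(S(w_j,e_\alpha)\iota_j-S(\bar w_j,e_\alpha)\varepsilon_j\big)+\tfrac12e^\alpha e^\beta S(e_\alpha,e_\beta).$$

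Let $\mathbb B_p$ be the Bismut superconnection of $F_p$. Bismut's Lichnerowicz formula ([B, Thm. 3.9.3], normalized as in [P]) has the form
$$\mathbb B_p^2=\tfrac12\Delta^{\mathcal E\otimes F_p}+\Psi+\mathsf c(R^{F_p}).\tag{3}$$
Here $\Delta$ is the fibrewise Bochner Laplacian for the Chern connection of $F_p$ and a $\Lambda T^*B$-linear connection $\nabla^{\mathcal E}$. Both $\nabla^{\mathcal E}$ and $\Psi\in C^\infty(M,\mathcal A)$ are independent of $p$.

The operator (3) is even. Its degree zero part is $D_p^2$, where $D_p=\bar\partial+\bar\partial^*$. A generalized Laplacian determines its connection. Hence the degree zero part of $\nabla^{\mathcal E}$ is unitary and commutes with $\mathsf N$. Write
$$\mathcal C_p=\mathbb B_p^2/p=H_p+Q_p,\qquad H_p=D_p^2/p.$$

Define
$$\mathcal M[f](s)=\int_0^1u^{s-1}f\,du+\int_1^\infty u^{s-1}f\,du,$$
where each integral is continued meromorphically. This transform kills every power of $u$. Put
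$$\zeta_f(s)=-\mathcal M[f](s)/\Gamma(s),\qquad \mathcal Z_p[f]=\zeta_f'(0)-\zeta_f(0)\log p.$$

Let $\mathsf N_1=\mathsf N+i\omega^H$, where $\omega^H$ is the horizontal part of $\omega$. When $R^\bullet\pi_{2*}F_p$ is locally free, $\mathscr T_p^{(2k)}$ is by definition [B, P] equal to $(2\pi i)^{-k}\zeta_f'(0)$ for $f(u)=u^{-k}\operatorname{Tr}_s[\mathsf N_1e^{-u\mathbb B_p^2}]^{(2k)}$. Rescaling time gives
$$\mathscr T_p^{(2k)}=\frac{p^{d+k}}{(2\pi i)^k}\mathcal Z_p[f_p],\qquad f_p(u)=p^{-d}u^{-k}\operatorname{Tr}_s[\mathsf N_1e^{-u\mathcal C_p}]^{(2k)}.\tag{4}$$
In both theorems we will show that the fibre cohomology lies in a single degree. This implies the required local freeness.

### 2.2 Toeplitz operators

Let $P_p$ be the Bergman projection along $Y$. For $f\in C^\infty(N,\operatorname{End}\eta)$ put $T(f)=P_pfP_p$. A family of tensors with values in $\operatorname{End}F_p$ is *Toeplitz* if it has an asymptotic expansion $\sum p^{-j}T(f_j)$ in operator norm, locally uniformly on $M$. We use the following known facts [MM, Chs. 4 and 7], [MZ]. They are trivial when $Y$ is a point.

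- **(T1)** $T(f)T(g)\sim\sum p^{-r}T(f\star_rg)$. The $\star_r$ are smooth bidifferential operators along $Y$, and $f\star_0g=fg$. By Banach–Steinhaus, each remainder is controlled by finitely many derivatives of $f$ and $g$.
- **(T2)** $\operatorname{tr}T(f)=\int_Y\operatorname{tr}[f(y)P_p(y,y)]\,dv_Y$. The function $p^{n-d}P_p(y,y)$ has a complete expansion in $p^{-1}$ in $C^\infty(N)$, with leading term $\mathrm{Id}$.
- **(T3)** (Ma–Zhang.) The families $\nabla T(f)$ and $p^{-1}R^{F_p}$ are Toeplitz, and $p^{-1}R^{F_p}=T(R)+O(p^{-1})$.
- **(T4)** $\|\nabla^\ell R^{F_p}\|\le Cp^A$ and $\|\nabla^\ell T(f)\|\le Cp^A\|f\|_{C^\ell}$, with $A=A(\ell)$. This follows from $\nabla^{F_p}=P_p\nabla^{\eta\otimes L^p}P_p$ and the polynomial bounds on derivatives of the family Bergman kernel.

We also use the interpolation inequality on a ball or cube,
$$\|f\|_{C^\ell}\le C\|f\|_{C^0}^{1/2}\|f\|_{C^{2\ell}}^{1/2}.\tag{5}$$
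By duality, it holds with the same constant for functions with values in any normed space.

**Lemma 3.** *(a) Each $p^{-1}\nabla^\ell R^{F_p}$ is Toeplitz.*

*(b) On a coordinate ball of $M$, take the unitary frame of $F_p$ obtained by radial parallel transport. In this frame each derivative of the connection form is $O(p^A)$. The same holds for parallel transport along a smooth family of curves.*

*Proof.* (a) Suppose that $S=p^{-1}\nabla^\ell R^{F_p}$ is Toeplitz. Its remainder after $K$ terms is $O(p^{-K})$. By (T4), the second covariant derivative of this remainder is $O(p^A)$, with $A$ independent of $K$. By (5) along geodesics, its first derivative is $O(p^{(A-K)/2})$. So (T3) shows that $\nabla S$ is Toeplitz, and we conclude by induction.

(b) Write $\tilde S$ for the matrix of a tensor $S$. The connection form satisfies
$$\Gamma_x=\int_0^1\sigma\tilde R^{F_p}_{\sigma x}(x,\cdot)\,d\sigma,\qquad \partial\tilde S=\widetilde{\nabla S}-[\Gamma,\tilde S].\tag{6}$$
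Starting from (T4), induct on the number of derivatives, simultaneously for $\Gamma$ and all $S=\nabla^\ell R^{F_p}$. For parallel transport, differentiate its differential equation in the parameters and use that the propagator is unitary. ∎

## 3. A heat expansion valid for all times

Put $\Omega=\mathsf c(R)+\frac12\operatorname{tr}\dot R$ and $dv=dv_Xdv_Y$.

**Proposition 4.** *Assume that $\dot R$ is everywhere invertible or everywhere semipositive. For $\Xi\in C^\infty(M,\mathcal A)$, the form*
$$\theta_p(u)=p^{-d}u^n\operatorname{Tr}_s[\Xi e^{-u\mathcal C_p}]$$
*is smooth on $[0,\infty)\times B$. There are smooth forms $\vartheta_j(u)$ such that, for every $J\ge0$ and every derivative $\partial^\gamma$ in $(u,b)$,*
$$\Big|\partial^\gamma\Big(\theta_p-\sum_{j<J}p^{-j}\vartheta_j\Big)\Big|\le Cp^{-J}(1+u)^A\qquad\text{for all }u\ge0.\tag{7}$$
*Moreover,*
$$\vartheta_0(u)=\operatorname{rk}\eta\int_Z\det\Big(\frac{u\dot R/2\pi}{1-e^{-u\dot R}}\Big)\operatorname{tr}_s[\Xi e^{-u\Omega}]\,dv.\tag{8}$$

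*Proof.* **Step 1: rescaling.** Fix $x\in M$. Take normal coordinates $v$, $|v|\le\epsilon$, on the fibre through $x$, and let $\kappa(v)$ be the volume density. Trivialize $\mathcal E\otimes F_p$ by parallel transport along rays. Put $t=p^{-1/2}$ and $v=t\xi$. In the variable $\xi$, the operator $\kappa^{1/2}\mathcal C_p\kappa^{-1/2}$ becomes
$$\mathscr L=-\tfrac12(\partial_i+\Gamma_i)g^{ij}(t\xi)(\partial_j+\Gamma_j)+t^2\big(\Psi'+\widetilde{\mathsf c(R^{F_p})}\big)(t\xi).$$
Here $\Psi'$ is smooth and independent of $p$, and
$$\Gamma_i=t^2\int_0^1\sigma\tilde R^{\mathcal E\otimes F_p}_{\sigma t\xi}(\xi,\partial_i)\,d\sigma.$$

Write $O_*(t^K)$ for a quantity bounded in operator norm by $Ct^K(1+u+|\xi|)^A$ on $|\xi|\le\epsilon/t$. For $S=p^{-1}\nabla^\ell R^{F_p}$, Taylor's formula along rays and Lemma 3(a) give
$$\tilde S(t\xi)=\sum_{j<K}\frac{t^j}{j!}(\nabla^jS)_x(\xi,\dots,\xi)+O_*(t^K).$$
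This holds in a radially parallel frame of $TM$. Changing that frame only introduces smooth factors independent of $p$. Using (T1) for products and (6) for $\partial_i\Gamma_j$, we obtain, coefficient by coefficient,
$$\mathscr L=\sum_{j<K}t^j\sum_{|\gamma|\le2}T(b_{j\gamma})\partial_\xi^\gamma+O_*(t^K).\tag{9}$$
The $b_{j\gamma}$ are polynomials in $\xi$, smooth in $z\in N$, with values in $\mathcal A\otimes\operatorname{End}\eta$. Toeplitz expansions are in powers of $t^2$, so the series (9) is invariant under $(t,\xi)\mapsto(-t,-\xi)$. By (T3), its leading symbol is
$$\mathscr L_0=-\tfrac12\sum_i\big(\partial_i+\tfrac12(\mathcal R\xi)_i\big)^2+\mathsf c(R),\qquad(\mathcal R\xi)_i=R(\xi,\partial_i).$$
The matrix $\mathcal R$ is antisymmetric and Hermitian, with eigenvalues $\pm a_j$.

Let $q_u=(2\pi u)^{-n}e^{-|\xi|^2/2u}$. Since $g^{ij}\xi_j=\xi_i$ and $\xi_i\Gamma_i=0$, we have, as in [BGV, Ch. 2],
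$$\mathscr D:=q_u^{-1}(\partial_u+\mathscr L)q_u=\partial_u+u^{-1}\xi\cdot\partial_\xi+\mathscr L.$$
Define $\mathscr D_0$ in the same way from $\mathscr L_0$.

**Step 2: the model equation.** Let $\mathcal P$ be the algebra of polynomials in $\xi$, with values in $\mathcal A\otimes\operatorname{End}\eta$, whose coefficients are smooth in $(u,z)\in[0,\infty)\times N$ and have all derivatives of polynomial growth in $u$.

If a function on $\mathbb R$ has all derivatives of polynomial growth, then so does the induced function on Hermitian matrices. This follows by cutting off and applying Fourier inversion.

By hypothesis, $|\dot R|$ is smooth. Put
$$G=\frac{\mathcal R}{2}\coth\frac{u\mathcal R}{2},\qquad E=\det\Big(\frac{u|\dot R|}{1-e^{-u|\dot R|}}\Big)e^{-\frac12\xi\cdot(G-1/u)\xi},\qquad V=\mathsf c(R)+\tfrac12\operatorname{tr}|\dot R|.$$
The matrix $G-1/u$ is real, symmetric, nonnegative, and smooth up to $u=0$. Therefore $0<E\le C(1+u)^n$, $E|_{u=0}=1$ and $\log E\in\mathcal P$. So $E\mathcal P$ is stable under differentiation, and its elements are $O_*(1)$.

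In a frame diagonalizing $\dot R$,
$$V^{(0)}=\sum_{a_j\ge0}a_j\varepsilon_j\iota_j+\sum_{a_j<0}|a_j|\iota_j\varepsilon_j\ge0.\tag{10}$$
The difference $V-V^{(0)}$ raises the degree in $\Lambda T^*B$. Hence the Duhamel series of $e^{-uV}$ is finite and grows polynomially. Duhamel's formula for its derivatives then gives $e^{-uV}\in\mathcal P$.

We have $\partial_uG=\mathcal R^2/4-G^2$, $\mathcal R\xi\cdot G\xi=0$, and
$$\tfrac12\operatorname{tr}G=\sum_j\Big(\frac{|a_j|}2+\frac{|a_j|}{e^{u|a_j|}-1}\Big).$$
These identities give
$$E^{-1}\mathscr D_0E=\mathscr X-\tfrac12\sum_i\partial_i^2,\qquad\mathscr X=\partial_u+\Big(\frac{\mathcal R}{e^{u\mathcal R}-1}\xi\Big)\cdot\partial_\xi+V.\tag{11}$$

Let $\Phi_\sigma(y)=(1-e^{-\sigma y})/(1-e^{-y})$. This function and its derivatives are bounded on $\mathbb R$, uniformly for $\sigma\in[0,1]$. By the method of characteristics, the solution of $\mathscr XP=F$ with $P|_{u=0}=0$ is
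$$(\mathscr IF)(u,\xi)=u\int_0^1e^{-(1-\sigma)uV}F\big(\sigma u,\Phi_\sigma(u\mathcal R)\xi\big)\,d\sigma.\tag{12}$$
The operator $\mathscr I$ preserves $\mathcal P$ and the degree in $\xi$, whereas $\sum\partial_i^2$ lowers that degree. So for $F\in\mathcal P$, the finite sum
$$\varphi=E\sum_{l\ge0}\Big(\tfrac12\mathscr I\sum_i\partial_i^2\Big)^l\mathscr IF\ \in E\mathcal P$$
solves $\mathscr D_0\varphi=EF$ with $\varphi|_{u=0}=0$.

**Step 3: the formal solution.** Put $\varphi_0=Ee^{-uV}$. By (11), $\mathscr D_0\varphi_0=0$. For $j\ge1$, use Step 2 to define $\varphi_j\in E\mathcal P$ by
$$\mathscr D_0\varphi_j=-\sum_{\substack{i+l+2r=j\\ l<j}}\ \sum_\gamma b_{i\gamma}\star_r\partial^\gamma_\xi\varphi_l,\qquad\varphi_j|_{u=0}=0.\tag{13}$$
By induction, $\varphi_j$ has parity $(-1)^j$ in $\xi$.

Let $\varphi^K=\sum_{j<K}t^jT(\varphi_j)$. Then $\varphi^K|_{u=0}=\mathrm{Id}$, so $r_0=\mathscr D\varphi^K$ is smooth up to $u=0$. By (9), (13) and (T1), $r_0=O_*(t^K)$.

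Call a quantity depending on $K$ *negligible* if, for all $\ell$ and $J$, its derivatives of order at most $\ell$ in $(u,\xi,x)$ are $O_*(p^{-J})$ once $K$ is large. Derivatives in $x$ are taken in the frames of Lemma 3(b). By that lemma and (T4), each derivative of $r_0$ is $O_*(p^A)$, where the exponent of $p$ does not depend on $K$. By (5), $r_0$ is negligible.

We now make the error vanish to high order at $u=0$. Define recursively
$$c_i(\xi)=-\int_0^1\sigma^{i-1}r_{i-1}(0,\sigma\xi)\,d\sigma,\qquad r_i=\frac{r_{i-1}(u,\xi)-r_{i-1}(0,\xi)}u+\mathscr Lc_i.$$
All these quantities are negligible. Since $(i+\xi\cdot\partial_\xi)c_i=-r_{i-1}|_{u=0}$, the function $\hat\varphi=\varphi^K+\sum_{i=1}^Iu^ic_i$ satisfies $\mathscr D\hat\varphi=u^Ir_I$.

**Step 4: the parametrix.** Let $\chi$ be a cutoff supported in $|v|<\epsilon$ and equal to $1$ on $|v|\le\epsilon/2$. In the radial trivialization set
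$$\mathcal K_u(\exp_xv,x)=p^n\chi(v)\kappa(v)^{-1/2}q_u(v/t)\,\hat\varphi(u,v/t,x),\qquad\mathcal S_u=(\partial_u+\mathcal C_p)\mathcal K_u.$$
Then $\mathcal K_u\to\mathrm{Id}$ as $u\to0$.

Given $\ell$ and $J$, take $I=n+\ell+1$ and then $K$ large. We claim that all derivatives of order at most $\ell$ of the kernel $\mathcal S_u$, in time and space, are
$$O\big(p^{-J}u(1+u)^A\big).\tag{14}$$
For the term containing $q_uu^Ir_I$, the Gaussian absorbs the powers of $|\xi|$. The factor $u^I$ absorbs the negative powers of $u$, and the negligibility of $r_I$ absorbs the powers of $p$. The terms containing derivatives of $\chi$ are supported where $|\xi|\ge\epsilon\sqrt p/2$. There $e^{-|\xi|^2/8u}=O((u/p)^l)$ for every $l$. This proves (14).

**Step 5: comparison with the heat kernel.** In the frames of Lemma 3(b), $pH_p$ is a fixed scalar elliptic operator plus a first-order operator whose coefficients have all derivatives $O(p^A)$. The elliptic estimate for fibrewise Sobolev norms therefore reads
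$$\|s\|_{2l}\le Cp^A\sum_{i\le l}\|H_p^is\|_0.\tag{15}$$
The operator $e^{-uH_p}$ is an $L^2$ contraction commuting with $H_p$. So $\|e^{-uH_p}s\|_{2l}\le Cp^A\|s\|_{2l}$ for all $u\ge0$.

The Duhamel series of $e^{-u\mathcal C_p}$ in $Q_p$ is finite. Derivatives along $B$ are obtained by iterating
$$[\nabla_{e_\alpha},e^{-u\mathcal C_p}]=-\int_0^ue^{-(u-\sigma)\mathcal C_p}[\nabla_{e_\alpha},\mathcal C_p]e^{-\sigma\mathcal C_p}\,d\sigma.$$
Both $Q_p$ and these commutators are fibrewise differential operators with polynomially bounded coefficients. By Sobolev embedding, for every $\ell$ there are $A$ and $\ell'$ such that, for sections over $M$,
$$\|e^{-u\mathcal C_p}s\|_{C^\ell}\le Cp^A(1+u)^A\|s\|_{C^{\ell'}}.\tag{16}$$

Now use
$$\mathcal K_u-e^{-u\mathcal C_p}=\int_0^ue^{-\sigma\mathcal C_p}\mathcal S_{u-\sigma}\,d\sigma.$$
Derivatives in $u$ fall on $\mathcal S$, and (14) shows that there are no boundary terms. Apply (16) in the first variable of the kernel, using a local smooth trivialization $M\simeq B\times X$. For large $I$ and $K$, any prescribed number of $(u,b)$-derivatives of $\operatorname{Tr}_s[\Xi(\mathcal K_u-e^{-u\mathcal C_p})]$ are then $O(p^{-J}(1+u)^A)$.

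Finally, $\mathcal K_u(x,x)=p^n(2\pi u)^{-n}\hat\varphi(u,0,x)$. The $c_i$ are negligible, and $\varphi_j(u,0)=0$ for odd $j$. So (T2) gives (7). Formula (8) follows from the value of $\varphi_0(u,0)$, because $ye^{-y/2}/(1-e^{-y})$ is even in $y$. ∎

## 4. Two consequences

Take $\Xi=\mathsf N_1$ in Proposition 4. Then $f_\infty=u^{-n-k}\vartheta_0^{(2k)}$ is the limit of $f_p$.

**Lemma 5.** *Under the hypotheses of Theorem 2, $(2\pi i)^{-k}\mathcal Z_p[f_\infty]$ equals the right side of (2). Under assumption 2 of Theorem 1, the same holds with the integral restricted to $\{\det\dot R>0\}$, and $|f_\infty(u)|\le C/u$.*

*Proof.* We complete a square, as Puchol does following Mathai–Quillen. By (8),
$$f_\infty=\operatorname{rk}\eta\int_Z\rho(u,z)\,dv,\qquad\rho=u^{-k}\det\Big(\frac{\dot R/2\pi}{1-e^{-u\dot R}}\Big)\operatorname{tr}_s[\mathsf N_1e^{-u\Omega}]^{(2k)}.$$
The density $u^{n+k}\rho$ is smooth up to $u=0$.

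Diagonalize $\dot R$ at $z$. Put $\nu_j=R(w_j,e_\alpha)e^\alpha$ and $\mu_j=R(\bar w_j,e_\alpha)e^\alpha$, and let $R^H$ be the horizontal part of $R$. If all $a_j\ne0$, set
$$\varepsilon_j'=\varepsilon_j+\nu_j/a_j,\qquad\iota_j'=\iota_j+\mu_j/a_j,\qquad R'=R^H-\sum\nu_j\mu_j/a_j.$$
Then
$$\Omega=\sum a_j\varepsilon_j'\iota_j'+R',\qquad R=\sum a_j(w^j-\mu_j/a_j)\wedge(\bar w^j+\nu_j/a_j)+R',\tag{17}$$
$$\mathsf N=\sum\big(\varepsilon_j'\iota_j'-(\varepsilon_j'\mu_j+\nu_j\iota_j')/a_j+\nu_j\mu_j/a_j^2\big).$$
The substitution $(\varepsilon,\iota)\mapsto(\varepsilon',\iota')$ is conjugation by the even element $\exp\sum(\nu_j\iota_j+\mu_j\varepsilon_j)/a_j$. It therefore preserves supertraces. The terms of $\mathsf N$ that are linear in $\varepsilon',\iota'$ contribute zero. Thus
$$\rho=\det\Big(\frac{\dot R}{2\pi}\Big)\Big\{\Big[\sum_j\frac1{1-e^{ua_j}}+\frac1u\Big(i\omega^H+\sum_j\frac{\nu_j\mu_j}{a_j^2}\Big)\Big]e^{-R'}\Big\}^{(2k)}.\tag{18}$$

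The functional $\mathcal Z_p$ kills the multiple of $1/u$. For $f=(1-e^{ua})^{-1}$ we have $\zeta_f(s)=\operatorname{sgn}(a)|a|^{-s}\zeta(s)$, where $\zeta$ is the Riemann zeta function. Hence
$$\mathcal Z_p[f]=\tfrac12\operatorname{sgn}(a)\log(p|a|/2\pi).$$
By (17), $(2\pi i)^{-k}\det(\dot R/2\pi)(e^{-R'})^{(2k)}dv$ is the component of $\Theta^{d+k}/(d+k)!$ of top degree along $Z$. This proves the first claim.

Under assumption 2, we have $a_j\ge0$, and Cauchy–Schwarz gives
$$|\mu_j|^2+|\nu_j|^2\le Ca_j.\tag{19}$$
So $R'$ and $\det(\dot R)\nu_j\mu_j/a_j^2$ are bounded. Since $a/(e^{ua}-1)\le1/u$, formula (18) gives $|\rho|\le C/u$.

At a point where $\det\dot R=0$, apply the algebraic identity (18) with $a_j+\sigma$ in place of $a_j$, and let $\sigma\downarrow0$. The bound persists. The limit is a constant multiple of $1/u$, which $\mathcal Z_p$ kills.

The bound $|\rho|\le C/u$ and smoothness at $u=0$ allow us to apply $\mathcal Z_p$ under the integral sign. The resulting density is $O(\det\dot R\,|\log\det(p\dot R/2\pi)|)$, so it extends continuously by zero. ∎

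We next record some operator bounds. By (3),
$$Q_p=p^{-1}\mathsf c(R^{F_p})^{(\ge1)}+p^{-1}Q',$$
where $Q'$ is of first order in the covariant derivative, with coefficients independent of $p$. The degree zero part of (3) gives $\|\nabla s\|^2\le C(\|D_ps\|^2+p\|s\|^2)$. Consequently
$$\|p^{-1}Q's\|^2\le Cp^{-1}\langle(1+H_p)s,s\rangle,\qquad\|Q_p(1+H_p)^{-1/2}\|\le C.\tag{20}$$
The same bounds hold for each homogeneous component. Put $m=2\dim B+1$, and let $\|\cdot\|_1$ denote the trace norm.

**Lemma 6.** *Let $u\ge1$ and $\mathcal J=(1+uH_p)^{-1/2}$. Let $W$ be a first-order operator that raises the degree in $\Lambda T^*B$ and satisfies $\|\mathcal JW\mathcal J\|\le C$. Then, for $\lambda$ at distance at least $c$ from the spectrum of $uH_p$,*
$$(\lambda-uH_p-W)^{-1}=\mathcal J\mathcal G(\lambda)\mathcal J,\qquad\|\mathcal G(\lambda)\|\le C(1+|\lambda|)^m.$$
*Moreover, $\|e^{-uH_p-W}\|\le C$ and $\|\mathcal J^{-1}e^{-uH_p-W}\|_1\le Cp^d$.*

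*Proof.* The operator $\varrho=(1+uH_p)(\lambda-uH_p)^{-1}$ has norm $O(1+|\lambda|)$. The Neumann series terminates and gives
$$\mathcal G=\sum_{i<m}\varrho(\mathcal JW\mathcal J\varrho)^i.$$
Integrating $e^{-\lambda}$ times the resolvent over the boundary of the $1$-neighbourhood of $[0,\infty)$ gives the norm bound on the exponential.

For the trace norm, integrate by parts $n+1$ times. This replaces the resolvent by its power $n+2$. By Hölder's inequality for Schatten norms,
$$\|\mathcal J^{-1}(\mathcal J\mathcal G\mathcal J)^{n+2}\|_1\le\|\mathcal G\|^{n+2}\operatorname{Tr}\mathcal J^{2n+2}.$$
By Proposition 4 with $\Xi=(-1)^{\mathsf N}$,
$$\operatorname{Tr}\mathcal J^{2n+2}\le\operatorname{Tr}(1+H_p)^{-n-1}=\frac1{n!}\int_0^\infty\sigma^ne^{-\sigma}\operatorname{Tr}e^{-\sigma H_p}\,d\sigma\le Cp^d.\qquad∎$$

## 5. Proof of Theorem 2

**The spectral gap.** Let $q$ be the number of negative $a_j$, and let $\Pi$ be the projection onto fibre degrees different from $q$. By (10), $V^{(0)}\ge c$ on the range of $\Pi$. The coefficients $b^{(0)}_{j\gamma}$ commute with $\Pi$. Induction using (12) and (13) therefore gives $\Pi\varphi_j^{(0)}\in e^{-cu}E\mathcal P$ for all $j$.

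Apply Proposition 4 with $\Xi=(-1)^{\mathsf N}\Pi$ and $J=d+1$. For $u\ge1$ we obtain
$$\operatorname{Tr}[\Pi e^{-uH_p}]\le Cp^d(e^{-cu}+p^{-d-1})u^A.$$
At $u=(d+1)c^{-1}\log p$, this is at most $p^{-1/2}$ for large $p$. So $H_p\ge c/(2d+2)$ on the range of $\Pi$.

The cohomology is thus concentrated in degree $q$. Through $D_p$, every nonzero eigenvalue in degree $q$ also occurs in degree $q-1$ or $q+1$. After renaming $c$, we have $\operatorname{Sp}H_p\subset\{0\}\cup[c,\infty)$.

**Large times.** Put $g_p=u^kf_p$ and $\gamma_j=u^{-n}\vartheta_j^{(2k)}$, with $\Xi=\mathsf N_1$. Define
$$r_J=\partial_u^m\Big(g_p-\sum_{j<J}p^{-j}\gamma_j\Big).$$

By (20), Lemma 6 applies with $u=1$ and $W=Q_p$. The resolvent of $\mathcal C_p$ has a pole of order at most $m$ at $0$. So the contour integral for $\mathcal C_p^me^{-(u-1)\mathcal C_p}$ only needs to surround $[c,\infty)$. For $u\ge2$, this operator therefore has norm at most $Ce^{-cu/2}$. Since $\|e^{-\mathcal C_p}\|_1\le Cp^d$, we get $|r_0|\le Ce^{-cu/2}$.

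We claim that every $r_J$ decays exponentially in $u$, uniformly in $p$. Suppose this holds for $r_J$. By (7),
$$|\partial_u^m\gamma_J|=p^J|r_J-r_{J+1}|\le C(p^Je^{-cu}+p^{-1}u^A)$$
for all large $p$. The left side does not depend on $p$. Choosing $p=\lceil e^{cu/(J+1)}\rceil$ shows that it decays exponentially. Hence so does $r_{J+1}$, which proves the claim.

Interpolating with (7) by means of (5), we obtain for $u\ge1$
$$\|r_{2J}(u)\|_{C^\ell}\le Cp^{-J}e^{-cu},\qquad\|\partial_u^m\gamma_j(u)\|_{C^\ell}\le Ce^{-cu}.\tag{21}$$

**The Mellin transform.** Suppose that $u^ng$ is smooth up to $0$ and that $\partial_u^mg$ decays exponentially. At infinity, $g$ is then a polynomial plus an exponentially small term. So $\mathcal M[g]$ has at most simple poles, all at integers, and
$$\zeta_{u^{-k}g}(s)=-\mathcal M[g](s-k)/\Gamma(s)$$
is holomorphic for $|s|<1$. Integration by parts, in which the boundary terms at $u=1$ cancel, gives
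$$\mathcal M[g](s)=\frac{(-1)^m\mathcal M[\partial_u^mg](s+m)}{s(s+1)\cdots(s+m-1)}.$$
By Cauchy's estimate on $|s|=1/2$, the value and derivative of $\zeta_{u^{-k}g}$ at $0$ are bounded by
$$C\Big(\|u^ng\|_{C^{\ell'}[0,1]}+\int_1^\infty u^m|\partial_u^mg|\,du\Big)$$
for a fixed $\ell'$.

Apply this to $\gamma_j$, to $g_p-\sum_{j<2J}p^{-j}\gamma_j$, and to their derivatives on $B$. By (7) and (21), $\zeta_{f_p}(0)$ and $\zeta_{f_p}'(0)$ have complete expansions in $p^{-1}$ in every $C^\ell$ norm. By (4), the expansion of Theorem 2 holds with
$$\alpha_{k,j}\log p+\beta_{k,j}=(2\pi i)^{-k}\mathcal Z_p[u^{-k}\gamma_j].$$
Asymptotic coefficients are unique. They are therefore globally defined, and they are real $(k,k)$-forms because $\mathscr T_p^{(2k)}$ is. Lemma 5 gives (2). ∎

## 6. Proof of Theorem 1

### 6.1 A bounded spectral gap

We use two known results. The first is Nakano's inequality [MM, Cor. 1.4.17]. For any Hermitian holomorphic bundle $F$ on $X$, and $D=\bar\partial+\bar\partial^*$,
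$$\langle R^F(w_j,\bar w_l)\varepsilon_l\iota_js,s\rangle\le\tfrac32\|Ds\|^2+C_0\|s\|^2,\tag{22}$$
where $C_0$ depends only on the metric of $X$.

The second is the theorem of Berndtsson [Be] and Mourougane–Takayama [MT]. If $Z$ is Kähler and $\mathcal F$ is Nakano semipositive on $Z$, then $\pi_{1*}(K_{Z/X}\otimes\mathcal F)$ is Nakano semipositive for its $L^2$ metric. This statement is local on $X$. Twisting by local weights on $X$ shows that a Nakano lower bound $\pi_1^*\alpha$ for $\mathcal F$ gives the lower bound $\alpha$ for the direct image.

**Lemma 7.** *For large $p$, $D_p^2\ge c$ on forms of positive fibre degree.*

*Proof.* We use the familiar device of changing the metric on a fixed number of factors of $L^p$. By ampleness, there is a smooth $\psi$ such that $h^Le^{-\psi}$ has positive curvature form $\Theta_\psi$ on all fibres $Z_b$ near a given one.

Multiply the metric of $\mathcal F=K_{Z/X}^{-1}\otimes\eta\otimes L^p$ by $e^{-l\psi}$. The contribution of $L^p$ to the curvature becomes $(p-l)\Theta+l\Theta_\psi$, which is at least $l\Theta_\psi$ on $Z$ for $p\ge l$.

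Fix $l$ large. The resulting $L^2$ metric on $F_p$ then has Nakano curvature at least $C_0+1$ along $X$, for all $p\ge l$. By (22), every $\bar\partial$-closed form $f$ of positive degree has a primitive $v$ with $\|v\|\le C\|f\|$ in the new metric. The old and new metrics are equivalent uniformly in $p$. So the same holds in the old metric.

Let $s$ be an eigenform of $D_p^2$ of positive degree, with eigenvalue $\lambda$. Either $s$ or $\bar\partial s$ is a nonzero closed eigenform $f$. Then
$$\|f\|^2=\langle v,\bar\partial^*f\rangle\le C\sqrt\lambda\,\|f\|^2.\qquad∎$$

Thus $\ker H_p$ lies in fibre degree zero, and $H_p\ge c/p$ on its orthogonal complement.

### 6.2 The horizontal perturbation

Rescaling the forms on $B$ by $u^{-1/2}$ in (4) gives
$$f_p(u)=p^{-d}\operatorname{Tr}_s\big[(\mathsf N+i\omega^H/u)e^{-uH_p-W_u}\big]^{(2k)},\qquad W_u=\sum_{i\ge1}u^{1-i/2}Q_p^{(i)}.\tag{23}$$
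The only term of $W_u$ that grows with $u$ is $\sqrt u\,Q_p^{(1)}$.

**Lemma 8.** *Uniformly in $p$,*
$$|\langle Q_p^{(1)}s,s'\rangle|\le C\big(\|H_p^{1/2}s\|\,\|s'\|+\|s\|\,\|H_p^{1/2}s'\|\big).$$
*Consequently $\|\mathcal JW_u\mathcal J\|\le C$ for all $u\ge1$.*

*Proof.* We have
$$Q_p^{(1)}=e^\alpha(S_\alpha+S_\alpha^*)+p^{-1}Q'^{(1)},\qquad S_\alpha=p^{-1}R^{F_p}(w_j,e_\alpha)\iota_j.$$
By (19), pointwise on $Z$,
$$|R(w_j,e_\alpha)\iota_js|^2\le C\langle R(w_j,\bar w_l)\varepsilon_l\iota_js,s\rangle.$$
Integrate this inequality. Use that $P_p$ is a contraction, apply (T3) on both sides, and then apply (22). This gives
$$\|S_\alpha s\|^2\le C\big(p^{-1}\langle R^{F_p}(w_j,\bar w_l)\varepsilon_l\iota_js,s\rangle+Cp^{-1}\|s\|^2\big)\le C[s]^2,$$
where $[s]^2=\langle H_ps,s\rangle+p^{-1}\|s\|^2$. By (20), also $\|p^{-1}Q'^{(1)}s\|\le C[s]$. Therefore
$$|\langle Q_p^{(1)}s,s'\rangle|\le C\big([s]\,\|s'\|+\|s\|\,[s']\big).\tag{24}$$

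Write $s=s_0+s_1$, with $s_0\in\ker H_p$ and $s_1\perp\ker H_p$. Decompose $s'$ in the same way. The operator $Q_p^{(1)}$ reverses the parity of the fibre degree, and the kernel lies in degree zero. Hence $\langle Q_p^{(1)}s_0,s_0'\rangle=0$.

For the three remaining terms use (24). By Lemma 7,
$$[s_1]\le C\|H_p^{1/2}s\|,\qquad[s_0]\,\|s_1'\|=p^{-1/2}\|s_0\|\,\|s_1'\|\le C\|s\|\,\|H_p^{1/2}s'\|.$$
These bounds and their symmetric versions prove the first claim.

The second claim follows from $\|\sqrt u\,H_p^{1/2}\mathcal J\|\le1$ for $i=1$, and from (20) for $i\ge2$. ∎

### 6.3 Conclusion

For $0<\tau\le1$, let $\Pi_\tau$ be the projection onto the eigenforms of $H_p$ of positive fibre degree with eigenvalue at most $\tau$. Since $\mathsf N$ vanishes in degree zero,
$$\|\mathsf N(1-\Pi_\tau)\mathcal J\|\le n(u\tau)^{-1/2}.$$
Split $\mathsf N=\mathsf N\Pi_\tau+\mathsf N(1-\Pi_\tau)$ in (23). By Lemma 8, we may apply Lemma 6 with $W=W_u$. Use its norm bound for the term $\mathsf N\Pi_\tau$, and its trace norm bound for the other terms. For $u\ge1$ this gives
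$$|f_p(u)|\le C\big(u^{-1}+(u\tau)^{-1/2}+p^{-d}\operatorname{rk}\Pi_\tau\big).\tag{25}$$

To bound the rank, apply Proposition 4 with $\Xi=(-1)^{\mathsf N}\mathsf N$. The leading density of $p^{-d}\operatorname{Tr}[\mathsf Ne^{-uH_p}]$ is a constant times
$$\prod_j\frac{a_j}{1-e^{-ua_j}}\sum_{\emptyset\ne I\subset\{1,\dots,n\}}|I|\,e^{-u\sum_{j\in I}a_j}.$$
For $u\ge1$ this is at most $C/u$, because $a/(1-e^{-ua})\le a+1/u$ and $a/(e^{ua}-1)\le1/u$. Taking $u=1/\tau$ yields
$$p^{-d}\operatorname{rk}\Pi_\tau\le Cp^{-d}\operatorname{Tr}[\mathsf Ne^{-H_p/\tau}]\le C(\tau+p^{-1}\tau^{-A}).\tag{26}$$

Fix $A\ge1$ such that (26) holds and such that $|f_p-f_\infty|\le Cp^{-1}u^A$ for $u\ge1$. This is possible by (7). Put $U=p^{1/(A+1)}$. There are three ranges.

- For $1\le u\le U$, we have $\int_1^U|f_p-f_\infty|\,du/u\le C/U$.
- For $U\le u\le p^2$, take $\tau=U^{-1/3}$ in (25) and (26). This gives $|f_p(u)|\le CU^{-1/3}$.
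- For $u\ge p^2$, take $\tau=c/(2p)$. Then $\Pi_\tau=0$ by Lemma 7, so $|f_p(u)|\le C(p/u)^{1/2}$.

Together with $|f_\infty|\le C/u$, these estimates give
$$\int_1^\infty|f_p-f_\infty|\frac{du}u\le CU^{-1/3}\log p.$$

On $[0,1]$, the form $u^{n+k}(f_p-f_\infty)$ is $O(p^{-1})$ with all derivatives, by (7). So this interval contributes $O(p^{-1}\log p)$ to $\mathcal Z_p[f_p-f_\infty]$. It follows that
$$\mathcal Z_p[f_p]=\mathcal Z_p[f_\infty]+O(p^{-\delta})\qquad\text{for any }\delta<\frac1{3A+3}.$$
Formula (4) and Lemma 5 prove the theorem in the ample case.

**The big case.** Here $B$ is a point, so $W_u=0$ and Lemma 8 is not needed. It suffices to prove $D_p^2\ge p^{-A'}$ in positive degree for some $A'$. One then replaces $p^2$ by $p^{A'+2}$ above, and takes $\tau=p^{-A'-1}/2$ in the last range.

Since $L$ is big, there is a quasi-plurisubharmonic $\psi\le0$ such that the curvature current of $h^Le^{-\psi}$ dominates a Kähler form. Since $\Theta\ge0$, we may multiply $\psi$ by a small constant and also assume $e^{-\psi}\in L^1$. The curvature of $h^{L^p}e^{-\psi}$ then dominates a fixed Kähler form for all $p\ge1$.

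By Demailly's $L^2$ estimate [D], every smooth $\bar\partial$-closed $L^p$-valued $(n,q)$-form $f$ with $q\ge1$ has a primitive $v$ satisfying
$$\|v\|^2\le C\int_X|f|^2e^{-\psi}\le C\sup|f|^2.$$
If $f$ is an eigenform of $D_p^2$ with eigenvalue $\lambda\le1$, then (15) gives $\sup|f|\le Cp^A\|f\|$. The last step of Lemma 7 now yields $1\le Cp^A\sqrt\lambda$, as required. ∎
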